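\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[matrix,arrow]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\mft}{{\mathfrak t}}
\newcommand{\IC}{{\mathbf{IC}}}
\newcommand{\bdy}{\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{A short proof of the Braden--MacPherson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Braden and MacPherson which
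computes the equivariant and ordinary intersection cohomology of certain
torus varieties from their moment graphs. The main step compares the stalk
and the costalk along a stratum by unique factorization. The proof needs
neither the Goresky--Kottwitz--MacPherson localization theorem, nor normal
slices, nor parity vanishing, and it uses weights only once.
\end{abstract}

\maketitle

\section{Statement of the results}

A variety with a suitable torus action (\S\ref{assumptions}) has a moment
graph (\S\ref{graph}), on which Braden and MacPherson \cite{BM} build a
sheaf $\cM$ by commutative algebra (\S\ref{canonical}). Their theorem
(\S\ref{results}) identifies $\cM$ with a sheaf of equivariant intersection
cohomology groups. We prove it under the original hypotheses, by an argument
which is outlined and compared with the earlier ones in \S\ref{remarks}.

\subsection{Assumptions on $X$}\label{assumptions}
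Throughout, a torus $T\cong(\C^*)^d$ acts on an irreducible complex variety
$X$, and the following conditions hold.
\begin{enumerate}
\item Each fixed point $x$ has a Zariski open neighborhood which some
cocharacter $\lambda_x\colon\C^*\to T$ contracts to $x$ as $t\to0$.
\item The number of one-dimensional orbits is finite.
\item $X$ carries an invariant Whitney stratification whose strata are
affine spaces.
\end{enumerate}
The strata are then in bijection with the fixed points, and we write $C_x$
for the stratum through $x$. The points contracted to $x$ by $\lambda_x$
form an invariant affine open set $\Omega_x$ containing $C_x$. These facts
belong to the setup of \cite{BM}; for completeness we derive them from the
conditions above in \S\ref{affine}.

Write $x\le y$ when $C_x\subset\ol{C_y}$, and let $x_0$ be the fixed point
of the open stratum. The set $\Omega_x$ meets only strata $C_y$ with
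$y\ge x$, so $C_x$ is closed in it.

\subsection{The moment graph and its sheaves}\label{graph}
The \emph{moment graph} $\Gamma$ has the fixed points as vertices, and the
one-dimensional orbits joining two fixed points as edges. Each edge lies in
the stratum of its upper vertex. Let $U_x$ and $D_x$ be the sets of edges
going up and down from $x$. Thus $U_x$ is exactly the set of one-dimensional
orbits in $\Omega_x\setminus C_x$.

Let $\mft$ be the Lie algebra of $T$, and let $A=\Sym(\mft^*)=H^*(BT)$, with
$\mft^*$ in degree two. Modules and their homomorphisms are graded, and
$\ol N$ means $N/\mft^*N$. For an edge $L$, let $V_L\subset\mft^*$ be the
line annihilating the Lie algebra of the stabilizer of a point of $L$, so
that $H^*_T(L)=A/V_LA$.

A \emph{$\Gamma$-sheaf} $\cN$ consists of finitely generated $A$-modules
$N_x$ and $N_L$ for the vertices and edges, with $V_LN_L=0$, and maps
$\rho_{x,L}\colon N_x\to N_L$ for $x$ an end of $L$. A \emph{section} over a
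set $Z$ of vertices and edges is a family $(s_a\in N_a)_{a\in Z}$ compatible
with these maps, and $\cN(Z)$ is the module of sections. We write
\[\rho_x\colon N_x\to\cN(U_x)=\bigoplus_{L\in U_x}N_L\]
for the map with components $\rho_{x,L}$. Every $\Gamma$-sheaf is a module
over the sheaf of rings $\cA$ given by $A$ at the vertices and $A/V_LA$ at
the edges.

\subsection{The canonical sheaf $\cM$}\label{canonical}
Let $\Gamma_{>x}$ be the full subgraph on the vertices $y>x$. A section of
$\cN$ over it determines, through the upper vertices, a value on each edge
of $U_x$. Put
\[N_{\bdy x}=\text{the image of }\ \cN(\Gamma_{>x})\to\cN(U_x).\]

The sheaf $\cM$ is defined from the top down, starting from $M_{x_0}=A$.
Suppose it is known on $\Gamma_{>x}$. For $L\in U_x$ with upper vertex $y$,
take $\rho_{y,L}$ to be the quotient map $M_y\to M_L=M_y/V_LM_y$. Then take
$\rho_x\colon M_x\to M_{\bdy x}$ to be a \emph{projective cover}, that is, a
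surjection from a free module whose kernel lies in $\mft^*M_x$. Any two
projective covers of a module are isomorphic over it.

\subsection{The main results}\label{results}
For an invariant locally closed subvariety $Y\subset X$, let
$\HH(Y)=IH^*_T(X)_Y$ be the equivariant hypercohomology of $Y$ with
coefficients in the intersection complex of $X$. The \emph{intersection
cohomology sheaf} $\cI$ has $I_x=\HH(x)$ and $I_L=\HH(L)$, and its map
$\rho_{x,L}$ is
\[\HH(x)\xleftarrow{\ \sim\ }\HH(x\cup L)\longrightarrow\HH(L).\]
(Lemma \ref{contraction} and Proposition \ref{stratum} show that this is a
well-defined $\Gamma$-sheaf.) The following two statements contain
Theorems 1.5--1.8 of \cite{BM}.

\begin{thm}\label{main}
There is a unique isomorphism of $\Gamma$-sheaves $\cM\to\cI$ which is the
identity of $A$ at $x_0$.
\end{thm}

\begin{thm}\label{groups}
The module $\cM(\Gamma)$ is free, and the isomorphism of Theorem \ref{main}
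induces identifications
\begin{align*}
IH^*_T(X)&=\cM(\Gamma), & IH^*(X)&=\ol{\cM(\Gamma)},\\
IH^*_T(X)_x&=M_x, & IH^*(X)_x&=\ol{M_x}.
\end{align*}
In each of them, cup product with a class in $H^*_T(X)$ corresponds to
multiplication by its restriction in $\cA(\Gamma)$.
\end{thm}

In \cite{BM} the last assertion is phrased by means of the description of
the rings $H_T^*(X)$ and $H^*(X)$ in terms of $\cA(\Gamma)$, which is quoted
there from \cite{GKM}.

\subsection{Remarks on the proof}\label{remarks}
Let $K_x$ be the costalk along $C_x$, that is, equivariant intersection
cohomology with supports in $C_x$. There are three steps.
\begin{enumerate}
\item Every class in the ordinary stalk at $x$ comes from $IH^*_T(X)$. Lifts
of a basis split the intersection complex along $C_x$, so $I_x$ and $K_x$
are free, with generators in known degrees.
\item The kernel of $\rho_x\colon I_x\to\cI(U_x)$ is $K_x$. Indeed, certain
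Euler classes with no common factor multiply this kernel into the free
module $K_x$.
\item Adding a stratum therefore enlarges both the equivariant intersection
cohomology and the module of sections by $K_x$, and the five lemma shows
that the two agree.
\end{enumerate}

The proof in \cite{BM} passes to a normal slice, and then to the projective
quotient of the punctured slice by a one-dimensional subtorus. It uses the
quotient theorem of Bernstein and Lunts \cite{BL} and reproves their local
calculation, with the help of a weight filtration on equivariant
intersection cohomology. It also applies the localization theorem of
\cite{GKM} to three different spaces, two of which require an inductive
proof of odd vanishing. Fiebig and Williamson \cite{FW} found a second
proof, which avoids mixed Hodge modules. They prove a global localization
theorem, match the combinatorial sheaves with parity sheaves, and reach
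intersection cohomology through the decomposition theorem. Their method also
works in positive characteristic, which we do not consider.

The present proof has no slices, quotients, parity arguments or equivariant
weight filtration, and the formula $IH^*_T(X)=\cI(\Gamma)$ is a consequence
of step (2) rather than an input. Like both earlier proofs, it relies on a
deep general result about algebraic varieties. This is confined to
Lemma \ref{extension}, where either Saito's weight estimates or the
decomposition theorem will do.

The individual techniques have precedents. The weight argument in step (1)
is the one in \cite[\S\S3.4--3.5]{BM}; compare also \cite{Gi}. The
divisibility argument in step (2) is due to Chang and Skjelbred \cite{CS},
and coordinate functions are used in a similar way in \cite{Br} and
\cite[\S3]{FW}. Gui, Guo and Lin \cite[\S3]{GGL} use splitting, duality and
Euler classes to get a two-term free resolution at an attractive point,
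working with constant coefficients on a resolution of singularities.
Inductions over strata like step (3) occur in \cite{BJ} and \cite{HHH}. The
simplification comes from two changes in where these techniques are applied.
We run the weight argument over one affine cell of the classifying space,
which gives freeness and global generation together. And we run the
divisibility argument on the inclusion $K_x\subset I_x$ instead of on a
global localization map.

\section{Schubert varieties}

Schubert varieties in finite and affine flag varieties satisfy our
assumptions \cite[\S2]{BM}. The proof will produce a minimal free resolution
\[0\to K_x\to M_x\to M_{\bdy x}\to0\qquad(x\ne x_0).\]
Here are two instances; nothing below depends on them.

Let $X=SL_3/B$ and let $x$ be the lowest vertex. Then $M_x=A$, and $K_x$ is
generated by the Euler class of the tangent space. So
$M_{\bdy x}=A/\alpha\beta(\alpha+\beta)A$, where $\alpha,\beta$ are the
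simple roots. In degree two this has dimension two, while $\cM(U_x)$ has
dimension three. The difference is the relation which \cite[\S2.3]{BM}
explains by Pappus' theorem.

Let $X$ be the Schubert divisor in the Grassmannian of planes in $\C^4$, and
let $x$ be its singular point. Then $M_x$ has generators in degrees $0$ and
$2$, and $K_x$ has generators in degrees $6$ and $4$. The codimension $3$ of
the stratum separates the two sets of degrees. This gap makes $M_x$ a
projective cover of $M_{\bdy x}$, and also makes it rigid.

\section{Equivariant intersection cohomology}

\subsection{Conventions and quoted results}\label{conventions}
Coefficients are complex. The intersection complex $\IC$ of $X$ is
normalized to be the constant sheaf in degree zero on the smooth locus. We
regard it as an object of the equivariant derived category of \cite{BL}.
In that category a degree $n$ class with coefficients in $G$ is a morphism
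$\C[-n]\to G$. The usual functors commute with forgetting equivariance, and
a morphism is invertible if it becomes so after forgetting equivariance.

Concretely, let $E=(\C^k\setminus\{0\})^d$ and $X_k=(X\times E)/T$, a bundle
with fiber $X$ over $(\PP^{k-1})^d$. For $k\gg n$ we have
$IH^n_T(X)=IH^n(X_k)$, and the forgetful map to $IH^n(X)$ is restriction to
a fiber.

We use two standard facts about intersection cohomology.

\smallskip
\noindent\textbf{(IC)} \cite{GM}, \cite[\S5]{BL}. The cohomology sheaves of
$\IC$ are locally constant on each stratum. On a stratum of codimension
$c>0$ they vanish in degrees $\ge c$. The Verdier dual $\DD\IC$ is
isomorphic to $\IC[2\dim X]$.

\smallskip
\noindent\textbf{(W)} \cite[\S4.5]{Sa}. Let $Y$ be any irreducible variety,
$O\subset Y$ a Zariski open subset, and $y\in O$. The long exact sequence in
intersection cohomology of the pair $(Y,O)$, and the restriction
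$IH^n(O)\to IH^n(Y)_y$ to the stalk, consist of morphisms of mixed Hodge
structures. The group $IH^n(Y)_y$ has weights $\le n$, and $IH^n(Y,O)$ has
weights $\ge n$.

\smallskip
For the rest of this section we fix a vertex $x$ and put $\Omega=\Omega_x$.
Since $\lambda_x$ contracts $\Omega$ to $x$, the coordinate ring of $\Omega$
is generated by $T$-eigenfunctions $f_1,\dots,f_r$ whose characters
$\chi_1,\dots,\chi_r\in\mft^*$ are positive on $\lambda_x$. They embed
$\Omega$ in $\C^r$, with $x$ at the origin.

\subsection{Contraction and Euler classes}
Both lemmas here are elementary and well known; for the first see \cite{Sp}
or \cite[\S2]{FW}.

\begin{lemma}\label{contraction}
If $Z\subset\Omega$ is a closed invariant subvariety containing $x$, then
$\HH(Z)\to\HH(x)$ is an isomorphism. The same holds non-equivariantly.
\end{lemma}

\begin{proof}
For $p\ne0$ in $\C^r$, the norm of $\lambda_x(t)p$ increases strictly from
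$0$ to $\infty$ with $t>0$. So $Z$ is an open cone with vertex $x$ and
compact base. The cohomology sheaves of $\IC$ are constant on its open rays.
Hence the ordinary hypercohomology of $Z$ is unchanged when we intersect $Z$
with a ball around the origin, and shrinking the ball gives the stalk. Thus
the equivariant morphism from the direct image of $\IC|_Z$ on a point to
$\IC|_x$ is invertible after forgetting equivariance, and so is invertible.
\end{proof}

In particular $I_x=\HH(\Omega)$, and under this identification $\rho_{x,L}$
is restriction from $\Omega$ to $L$.

\begin{lemma}\label{euler}
Let $Y\subset\Omega$ be an invariant open set, let $S\subset\{1,\dots,r\}$,
and let $Z\subset Y$ be the common zero set of the $f_i$ with $i\in S$. If
$s\in\HH(Y)$ restricts to zero on $Z$, then $(\prod_{i\in S}\chi_i)\,s=0$.
\end{lemma}

\begin{proof}
The product is the Euler class of the equivariant bundle
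$Y\times\bigoplus_{i\in S}\C_{\chi_i}$. The section $(f_i)_{i\in S}$ has no
zeros on $Y\setminus Z$, so this class vanishes there. If $j$ is the
inclusion of $Y\setminus Z$ in $Y$, the class therefore acts by zero on the
complex $j^*\IC$, and hence on $j_!j^*\IC$. Since $s$ vanishes on $Z$, it
comes from a class with coefficients in $j_!j^*\IC$.
\end{proof}

\subsection{Extending local classes}

\begin{lemma}\label{extension}
The map $IH^*_T(X)\to IH^*(X)_x$ to the non-equivariant stalk is surjective.
\end{lemma}

\begin{proof}
Fix $n$ and take $k\gg n$. The bundle $X_k$ is trivial over the standard
open cell $\C^m$ of $(\PP^{k-1})^d$, so it contains $O=\Omega\times\C^m$ as
a Zariski open subset. By Lemma \ref{contraction}, $IH^n(O)=IH^n(\Omega)$
maps isomorphically to the stalk at $(x,0)$, which is $IH^n(X)_x$. So by
(W), in the exact sequence
\[IH^n(X_k)\to IH^n(O)\to IH^{n+1}(X_k,O)\]
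the middle term has weights $\le n$ and the last has weights $\ge n+1$. The
second map is therefore zero, and the first is onto.
\end{proof}

\begin{rmk}
A reader who prefers the decomposition theorem to (W) may argue as follows.
By \cite{Su} and equivariant resolution of singularities, there is a proper
birational equivariant map $\pi\colon Y\to X$, with $Y$ an invariant open
subset of a smooth projective $T$-variety $\ol Y$. In $O=\pi^{-1}(\Omega)$
the fixed locus of $\lambda_x$ is complete, and every point has a limit as
$t\to0$. So $O$ is an open union of Bia\l ynicki-Birula strata of $\ol Y$,
which implies that $H^*_T(\ol Y)\to H^*(O)$ is onto (see
\cite[Lemmas 3.3 and 3.4]{GGL}). Hence
$H^*_T(X,R\pi_*\C)\to H^*(\Omega,R\pi_*\C)$ is onto. This passes to $\IC$,
which is an equivariant direct summand of $R\pi_*\C$ \cite[\S5.3]{BL}, and
Lemma \ref{contraction} finishes the argument.
\end{rmk}

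Let $i\colon C_x\to X$ be the inclusion, let $c$ be the codimension of
$C_x$, and define
\[K_x=H^*_T(C_x,i^!\IC).\]

\begin{prop}\label{stratum}\leavevmode
\begin{enumerate}
\item[(a)] $I_x$ is free, $\ol{I_x}=IH^*(X)_x$, and $\HH(X)\to I_x$ is onto.
\item[(b)] For $L\in D_x$, the map $\rho_{x,L}$ identifies $I_L$ with
$I_x/V_LI_x$.
\item[(c)] $K_x$ is free. If $x\ne x_0$, then $I_x$ is generated in degrees
$<c$ and $K_x$ is generated in degrees $>c$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{extension} there are classes $s_j\in IH_T^{n_j}(X)$ which map
to a basis of $IH^*(X)_x$. They define an equivariant morphism
\[\bigoplus_j\C_{C_x}[-n_j]\to i^*\IC.\]
It is invertible at $x$, and both sides have locally constant cohomology
sheaves on the connected space $C_x$, so it is invertible. Hence the
restrictions of the $s_j$ form a basis of $I_x$ over $A$, and a basis of
$I_L$ over $A/V_LA$ for $L\in D_x$. This proves (a) and (b).

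Dualizing gives
\[i^!\IC\cong\DD\bigl(i^*\IC[2\dim X]\bigr)\cong
\bigoplus_j\C_{C_x}[n_j-2c].\]
As $H^*_T(C_x)=A$, the module $K_x$ is free on generators of degrees
$2c-n_j$. If $x\ne x_0$, then $n_j<c$ by (IC).
\end{proof}

\subsection{The local calculation}
If $O$ is an invariant open set containing $C_x$ as a closed subset, there
is a long exact sequence of $A$-modules, natural in $O$,
\begin{equation}\label{les}
\cdots\to K_x\to\HH(O)\to\HH(O\setminus C_x)\to\cdots.
\end{equation}
Restricting from $O$ to $x$ gives a map $K_x\to I_x$ independent of $O$.

\begin{thm}\label{local}
The sequence $0\to K_x\to I_x\xrightarrow{\rho_x}\cI(U_x)$ is exact.
\end{thm}

\begin{proof}
We use \eqref{les} with $O=\Omega$, so that its middle term is $I_x$. Put
$Y=\Omega\setminus C_x$ and $e=\chi_1\cdots\chi_r\ne0$. The $f_i$ have no
common zero on $Y$, so $e$ kills $\HH(Y)$ by Lemma \ref{euler}. As $K_x$ is
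free, it follows that $K_x\to I_x$ is injective and that $eI_x\subset K_x$.
Also $K_x\subset\ker\rho_x$, since the edges of $U_x$ lie in $Y$.

Conversely, let $s\in\ker\rho_x$. For each line $V\subset\mft^*$ spanned by
one of the $\chi_i$, put
\[e_V=\prod_{\chi_i\in V}\chi_i,\qquad
Z_V=\{p\in Y\mid f_i(p)=0\text{ whenever }\chi_i\notin V\}.\]
At a point of $Z_V$ the characters of the nonzero coordinates span $V$, so
every orbit in $Z_V$ is one-dimensional. Thus $Z_V$ is a finite union of
edges from $U_x$, each closed in $Z_V$, and so $s$ restricts to zero on
$Z_V$. By Lemma \ref{euler}, $(e/e_V)s$ vanishes on $Y$, which means that it
lies in $K_x$. Therefore
\[es\in\bigcap_V e_VK_x=eK_x,\]
where the equality holds because $K_x$ is free and the $e_V$ are pairwise
coprime with product $e$. Since $I_x$ is torsion-free, $s\in K_x$.
\end{proof}

\section{Proofs}

\subsection{Sections}
Call a set $P$ of vertices an \emph{upper set} if $x\in P$ and $y\ge x$
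imply $y\in P$. Then $X_P=\bigcup_{x\in P}C_x$ is open in $X$. Let
$\Gamma_P$ be the full subgraph on $P$.

\begin{prop}\label{sections}
For every upper set $P$, restriction $\HH(X_P)\to\cI(\Gamma_P)$ is an
isomorphism of free modules, and $\HH(X)\to\HH(X_P)$ is onto.
\end{prop}

\begin{proof}
Let $x$ be minimal in $P$ and put $Q=P\setminus\{x\}$. We have a commutative
diagram
\[\xymatrix{
0\ar[r]&K_x\ar[r]\ar[d]&\HH(X_P)\ar[r]\ar[d]&\HH(X_Q)\ar[r]\ar[d]&0\\
0\ar[r]&\ker\rho_x\ar[r]&\cI(\Gamma_P)\ar[r]&\cI(\Gamma_Q).&
}\]
By Theorem \ref{local} the left vertical map is an isomorphism. In
particular $K_x\to\HH(X_P)$ is injective in all degrees, so the top row is
exact by \eqref{les}. The bottom row is exact because $\Gamma_P$ is obtained
from $\Gamma_Q$ by adding $x$ and $U_x$, and a section vanishing on
$\Gamma_Q$ vanishes on $U_x$.

The first assertion now follows by induction from $P=\emptyset$, using the
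five lemma and the freeness of $K_x$. The second follows from the top row,
removing one stratum at a time from $X$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We check that $\cI$ obeys the rules defining $\cM$. We have $I_{x_0}=A$,
since $x_0$ is a smooth point, and the rule for edges is
Proposition \ref{stratum}(b). For $x\ne x_0$, consider the commutative
square
\[\xymatrix{
\HH(X)\ar@{->>}[r]\ar@{->>}[d]&\cI(\Gamma_{>x})\ar[d]\\
I_x\ar[r]^-{\rho_x}&\cI(U_x).
}\]
The two maps out of $\HH(X)$ are onto, by Propositions \ref{sections} and
\ref{stratum}(a). So the image of $\rho_x$ is $I_{\bdy x}$. Its kernel is
$K_x$, which lives in degrees $>c$, while the free module $I_x$ is generated
in degrees $<c$. Hence $K_x\subset\mft^*I_x$, and $I_x\to I_{\bdy x}$ is a
projective cover.

Now build the isomorphism from the top down. Once it is given on
$\Gamma_{>x}$, it extends uniquely to the edges of $U_x$, and it identifies
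$M_{\bdy x}$ with $I_{\bdy x}$. This identification lifts to an isomorphism
$M_x\to I_x$ of projective covers. Two lifts differ by a homomorphism from
$M_x\cong I_x$ to $K_x$, which is zero by the same comparison of degrees.
\end{proof}

The last paragraph also gives the rigidity statements of
\cite[Proposition 1.2 and Corollary 1.3]{BM}.

\begin{proof}[Proof of Theorem \ref{groups}]
Identify $\cM$ with $\cI$. The local statements are the definition of $I_x$
and Proposition \ref{stratum}(a). Proposition \ref{sections} shows that
$IH^*_T(X)=\cM(\Gamma)$ and that this module is free.

To pass to $IH^*(X)$, write $T=T'\times\C^*$ and let $\chi$ be the second
projection. The Borel construction of $X$ for $T'$ is a $\C^*$-bundle over
the one for $T$, with Euler class $\chi$. Multiplication by $\chi$ is
injective on a free module, so the Gysin sequence gives
\[IH^*_{T'}(X)=IH^*_T(X)/\chi\,IH^*_T(X),\]
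which is free over $H^*(BT')=A/\chi A$. After $d$ such steps we obtain
$IH^*(X)=\ol{IH^*_T(X)}$.

All the identifications come from restriction and forgetful maps, so they
respect cup products.
\end{proof}

\subsection{Affine neighborhoods}\label{affine}
It remains to justify the facts recalled in \S\ref{assumptions}. This
involves no intersection cohomology. Invariant affine neighborhoods are used
without proof in \cite{BM} and assumed in \cite{FW}; we include an argument
only so that no hypothesis has to be added.

The set $\Omega=\Omega_x$ of points contracted to $x$ by
$\lambda=\lambda_x$ is $T$-invariant. It is open, being the union of the
$\lambda$-translates of the neighborhood in condition (1). A stratum $C$ has
Euler characteristic one, so it contains a fixed point $x$. Since $C$ is
affine, $C\cap\Omega_x$ is closed in $C$ as well as open. Hence
$C\subset\Omega_x$, and $x$ is the only fixed point in $C$. A
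one-dimensional orbit in $C$ thus tends to $x$ at one end. Its other limit,
if there is one, lies outside $C$, because $C$ contains no complete curve.
In particular, no one-dimensional orbit has the same limit at both ends.

To see that $\Omega$ is affine, let $\nu\colon\Omega'\to\Omega$ be the
normalization and take $x'\in\nu^{-1}(x)$. By Sumihiro's theorem \cite{Su},
$x'$ has an invariant affine neighborhood $W=\Spec R$. Grade $R$ so that
$f(\lambda(t)w)=t^nf(w)$ for $f\in R_n$.

Suppose $R$ has a nonzero element of negative degree. Then
$\Proj R_{\le0}\to\Spec R_0$ is projective and dominant, so its fiber over
the image of $x'$ is nonempty. The points of this fiber are the nontrivial
$\lambda$-orbits in $W$ which tend to $x'$ as $t\to\infty$. By Borel's fixed
point theorem one of them is $T$-stable. Its image in $\Omega$ is a
one-dimensional orbit tending to $x$ at both ends, a contradiction.

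So $R=R_{\ge0}$, and $\lambda$ contracts $W$ onto its fixed locus
$\Spec R_0$. This locus is irreducible and lies in the finite set
$\nu^{-1}(x)$, so it is $\{x'\}$. Any two such neighborhoods $W$ meet, hence
$\nu^{-1}(x)=\{x'\}$. As $\nu$ is proper, every point of $\Omega'$ tends to
$x'$, and therefore lies in $W$. Thus $\Omega$ is the image of an affine
variety under a finite surjection, and it is affine by Chevalley's theorem.

\end{document}
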